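\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\spn}[1]{\langle#1\rangle}

\begin{document}

\numberwithin{equation}{section}

\title{Self-similarly Shrinking Networks in the Plane have at most Five Half-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a regular shrinker of the curvature flow of planar networks has at most five half-lines. The bound is sharp, and it answers a question of Mantegazza, Novaga, Pluda and Schulze. We write the curvature of each edge as the tangential component of a Killing field, and we assemble the first integrals of the resulting system into a potential on the regions of the network. With this potential we prove that the bounded regions fill a star-shaped disk. Moreover, we prove that six half-lines would force the presence of a certain kind of pentagon, which we exclude by a comparison argument.
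\end{abstract}

\section{Introduction}

A family $\cS_t$ of planar networks, whose curves meet three at a time at angles of $2\pi/3$, is a solution to the {\it network flow} if each curve $X(\cdot,t)$ satisfies
\begin{equation}\label{flow}
\left(\frac{\partial X}{\partial t}\right)^{\perp}=\vec{k},
\end{equation}
where $\vec k$ is the curvature vector and $\perp$ denotes the normal component. This is the curve shortening flow with triple junctions. It goes back to Mullins' model of grain boundaries \cite{Mullins}, and it was studied by Brakke \cite{Brakke}, Bronsard and Reitich \cite{BR}, and Mantegazza, Novaga and Tortorelli \cite{MNT}. A full account is given by Mantegazza, Novaga, Pluda and Schulze \cite{MNPS}.

The singularities of the flow are modeled on solutions of the form $\cS_t=\sqrt{-2t}\,\cS$, $t<0$. When such a network $\cS$ is embedded and has only triple junctions, it is called a {\it regular shrinker}. Its unbounded edges are half-lines. As $t\to 0$ the bounded regions disappear and only the half-lines remain, so their number is the order of the multiple point created by the singularity.

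Shrinking curves without junctions were classified by Abresch and Langer \cite{AL} and by Epstein and Weinstein \cite{EW}, and Halldorsson \cite{Hall} described all self-similar plane curves. The first shrinkers with a junction were the standard triod and Brakke's spoon \cite{Brakke}. The lens was studied by Schn\"urer et al.\ \cite{Lens}. Chen and Guo \cite{CG} classified the regular shrinkers with one bounded region; one of them, the five-ray star, has five half-lines. Baldi, Haus and Mantegazza \cite{BHM} proved that no shrinker has the shape of the letter $\Theta$, and Chang and Lue \cite{CL} proved that there is exactly one with two bounded regions. Further examples were found numerically by H\"attenschweiler \cite{Hatt}.

Mantegazza, Novaga and Pluda \cite{MNP} asked whether a regular shrinker can have more than five half-lines. The question is also part of the fifth open problem listed in \cite{MNPS}. As far as we know, the answer was available only for shrinkers with at most two bounded regions, as a consequence of their classification. It is well known that every bounded region has at most five edges, but this alone gives no bound: a chain of $m$ pentagons has $m+4$ half-lines.

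Our approach has features in common with the work of da Silva and Tenenblat \cite{ST} on solitons in the hyperbolic plane. They write the curvature as the tangential component of a fixed vector, and they study the autonomous system satisfied by the components of that vector in the moving frame. The total curvature of a loop is then known in advance, and the Gauss--Bonnet theorem excludes loops. For a shrinker, the role of the fixed vector is played by the Killing field of the rotations. The resulting system and its first integral are classical \cite{AL,Hall}, and they are used edge by edge in \cite{BHM,CL}. We assemble the first integrals of all the edges into one function on the regions, much as in Maxwell's lifting of a planar framework in equilibrium. The Gauss--Bonnet theorem then provides a minimum principle for this function, and a monotone quantity inside each region.

In this paper, we prove that no regular shrinker has more than five half-lines. No assumption is made on the number of regions or on symmetry, and the proof does not use a computer.

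\section{Main Results}

We denote by $\spn{\cdot,\cdot}$ the Euclidean inner product, and by $(r,\theta)$ the polar coordinates of $\R^2$.

\begin{definition}\rm
A {\it regular network} is a connected set $\cS\subset\R^2$ formed by finitely many smooth embedded curves, the {\it edges}, which meet only at their endpoints, the {\it junctions}. Each edge is either compact, possibly with equal endpoints, or a proper image of $[0,\infty)$. At each junction exactly three ends of edges meet, at angles of $2\pi/3$. We say that $\cS$ is a {\it regular shrinker} if
\begin{equation}\label{shr}
\vec k+x^{\perp}=0
\end{equation}
at each point $x$ of each edge. The components of $\R^2\setminus\cS$ are the {\it regions} of $\cS$.
\end{definition}

We leave aside the two shrinkers without junctions, namely the line and the circle. The edges and junctions of a region are counted as they appear when one walks along its boundary. Our first result describes how the regions are arranged.

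\begin{theorem}\label{t1}
Let $\cS$ be a regular shrinker. There is a function $\phi$ on the set of regions, equal to zero on the unbounded ones, such that
\begin{equation}\label{pot}
\phi(f)-\phi(g)=e^{(1-|x|^2)/2}\spn{x,\nu}
\end{equation}
at each point $x$ of an edge between regions $f$ and $g$, where $\nu$ is the unit normal pointing from $f$ to $g$. The function $\phi$ is positive on the bounded regions. Moreover, for $0\le c<\max\phi$, the union $D(c)$ of the closures of the regions with $\phi>c$ has the form $\{r\le\rho(\theta)\}$, where $\rho$ is positive, continuous and piecewise smooth.
\end{theorem}

We call $\phi$ the {\it potential}. The next theorem answers the question of \cite{MNP,MNPS}.

\begin{theorem}\label{t2}
A regular shrinker has at most five half-lines.
\end{theorem}

The five-ray star, whose construction we recall in Section \ref{vis}, shows that the bound is sharp. Like the question, the theorem concerns regular shrinkers. We make no claim about the degenerate shrinkers of \cite{MNPS}, in which edges may have length zero or may overlap.

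\section{Proofs of the main results}

Let $V(x)=(-x_2,x_1)$ be the Killing field of the rotations. Let $X(s)$ be an edge parametrized by arc length, with $T=X'$, $N=V(T)$ and $k=\spn{T',N}$. Then \eqref{shr} is equivalent to
$$k=\spn{T,V(X)}.$$
The components $\eta=\spn{V(X),T}=-\spn{X,N}$ and $\tau=\spn{V(X),N}=\spn{X,T}$ of $V$ in the moving frame therefore satisfy
\begin{equation}\label{sys}
\tau'=1-\eta^2,\qquad \eta'=\tau\eta,\qquad \tau^2+\eta^2=r^2 .
\end{equation}
Hence $e^{(1-r^2)/2}\eta$ is constant. Its absolute value $E$ is the {\it energy} of the edge. If $E=0$, the edge lies on a line through the origin and we call it {\it radial}.

If $E>0$, we orient the edge so that $\eta>0$. Then $\theta'=\eta/r^2>0$, and we use $\theta$ as a parameter. Let $a\in(0,\pi)$ be the angle between $T$ and $-X$, so that $\eta=r\sin a$ and $\tau=-r\cos a$. The system becomes
\begin{equation}\label{pol}
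\frac{dr}{d\theta}=-r\cot a,\qquad \frac{da}{d\theta}=1-r^2,\qquad h(r)\sin a=E,\quad\text{where}\quad h(r)=re^{(1-r^2)/2}.
\end{equation}
The function $h$ increases on $[0,1]$, decreases to zero on $[1,\infty)$, and $h(1)=1$. Thus the orbits with $0<E<1$ are closed curves around the equilibrium $(r,a)=(1,\pi/2)$. In particular, the unbounded edges are radial half-lines. A reflection in a line through the origin acts on \eqref{pol} by reversing $\theta$ and replacing $a$ with $\pi-a$. The angle swept by an arc of a solution is
\begin{equation}\label{sweep}
\Delta\theta=\Delta a+\int r^2\,d\theta .
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{t1}.}
The right hand side of \eqref{pot} is constant along each edge. When one turns around a junction, the three normals $\nu$ add up to zero, and so do the three constants. Since $\R^2$ is simply connected, there is a function $\phi$ satisfying \eqref{pot}. Far from the origin the unbounded regions are separated by radial half-lines. Hence $\phi$ takes the same value on all of them, and we choose this value to be zero.

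Let $f$ be a bounded region with $n$ edges and outer normal $\nu$. It is simply connected, because $\cS$ is connected. By \eqref{shr}, the curvature of $\partial f$ with respect to $-\nu$ is $\spn{x,\nu}$. The Gauss--Bonnet theorem and the divergence theorem give the known formula
\begin{equation}\label{area}
(6-n)\frac{\pi}{3}=\int_{\partial f}\spn{x,\nu}\,ds=2\,{\rm Area}(f)>0 .
\end{equation}
Therefore $n\le5$, and $\spn{x,\nu}>0$ on some edge of $f$. So every bounded region has a neighbor with smaller potential. The minimum of $\phi$ is thus attained only on unbounded regions, and $\phi>0$ on the bounded ones.

Each junction lies on zero or two ends of edges of $\partial D(c)$, so $\partial D(c)$ is a disjoint union of simple closed curves. By \eqref{pot}, the outer normal of $D(c)$ satisfies $\spn{x,\nu}>0$ on each of these edges. Hence $\theta$ is strictly monotone along each of the curves, which is therefore a polar graph around the origin. A ray from the origin can leave $D(c)$ through such a graph, but it can never enter. We conclude that there is only one graph, and that $D(c)$ is the set enclosed by it. \hfill$\square$

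\medskip

We say that an edge of a bounded region $f$ is {\it outer} if the region on its other side has smaller potential than $f$, and {\it inner} if it has larger potential. The remaining edges are radial. By \eqref{pot}, the energy $E(Y)$ of an edge $Y$ is the absolute value of the difference of the potentials on its two sides. Our next result describes the shape of a region.

\begin{proposition}\label{shape}
Let $f$ be a bounded region that does not contain the origin. Then
$$f=\{\theta_L<\theta<\theta_R,\ \ \rho_-(\theta)<r<\rho_+(\theta)\},$$
where the graph of $\rho_+$ is the union of the outer edges of $f$, and one of the following holds.
\begin{itemize}
\item[i)] $\rho_-\equiv0$. Either $\theta_R-\theta_L=\pi$ and $f$ has just one more edge, which passes through the origin, or $\theta_R-\theta_L=2\pi/3$ and $f$ has just two more edges, which meet at the origin.
\item[ii)] $\rho_->0$ and its graph is the union of the inner edges of $f$. At each of the angles $\theta_L$ and $\theta_R$, the two graphs either meet at a junction or are joined by a radial edge.
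\end{itemize}
\end{proposition}

\begin{proof}
Let $c=\phi(f)$. By Theorem \ref{t1}, the closures of the regions with $\phi\geq c$ form a set $\{r\le\rho_+\}$. If $c<\max\phi$, write $D(c)=\{r\le\rho_-\}$; otherwise put $\rho_-\equiv0$. An edge with potential $c$ on both sides is radial, and three radial edges can meet only at the origin. Hence the endpoints of such an edge lie on the graphs of $\rho_\pm$ or at the origin.

If $c<\max\phi$, each of these edges joins the two graphs. Then $f$ is a component of what remains of $\{\rho_-<r<\rho_+\}$ after they are removed. It is not an annulus, since it is simply connected, and we obtain {\it ii)}. If $c=\max\phi$, the origin lies on $\cS$, because it does not belong to $f$ and each such edge would pass through it. So either there is one such edge, passing through the origin, or there are three, meeting there. This gives {\it i)}.
\end{proof}

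We order the outer edges and the inner edges by increasing $\theta$. We write $a_\pm$ for the angle $a$ along the graph of $\rho_\pm$, taking limits from the right at the junctions and from the left at $\theta_R$. Since the interior angles of $f$ are equal to $2\pi/3$, we have the following rules.
\begin{itemize}
\item At a junction between two outer edges, $a_+$ jumps by $-\pi/3$. At a junction between two inner edges, $a_-$ jumps by $+\pi/3$.
\item If the graphs meet at $\theta_L$, then $a_+=a_-+2\pi/3$ there. If they meet at $\theta_R$, then $a_+=a_--2\pi/3$ there.
\item If there is a radial edge at $\theta_L$, then $a_+=2\pi/3$ and, in case {\it ii)}, $a_-=\pi/3$ there. For a radial edge at $\theta_R$ the two values are exchanged.
\end{itemize}
In all cases,
\begin{equation}\label{end}
a_+(\theta_R)\le\pi/3 .
\end{equation}
The following lemma is the Gauss--Bonnet theorem for a part of $f$.

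\begin{lemma}\label{mono}
Let $f$ be as in Proposition \ref{shape} ii), and let $\theta_L<\theta<\theta_R$. If at least three junctions of $f$ have polar angle in $[\theta_L,\theta]$, then $a_-(\theta)>a_+(\theta)$.
\end{lemma}

\begin{proof}
Let $j$ be the number of these junctions. It follows from \eqref{pol} and the rules above that
$$a_+(\theta)-a_-(\theta)=(3-j)\frac{\pi}{3}-\int_{\theta_L}^{\theta}\left(\rho_+^2-\rho_-^2\right),$$
and the integral is positive.
\end{proof}

In the next three lemmas we estimate the angles swept by the solutions of \eqref{pol}. For $0<E<1$, let $M$ be the point of the orbit where $r$ is minimal; there $a=\pi/2$ and $h(r)=E$. The solution goes from $M$ to the unit circle, which it reaches with $a=\pi-\arcsin E$. Let $K(E)$ be the integral of $r^2d\theta$ over this arc. By \eqref{sweep}, the angle swept by the arc is
\begin{equation}\label{w}
w(E)=\frac{\pi}{2}-\arcsin E+K(E).
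\end{equation}
For $0<E\le\sqrt3/2$, let $r_1(E)\le1\le r_2(E)$ be the solutions of $h(r)=2E/\sqrt3$. The orbit passes successively through
$$A=(r_1,\pi/3),\qquad M,\qquad B=(r_1,2\pi/3),\qquad P=(r_2,2\pi/3),$$
where $B=P$ if $E=\sqrt3/2$. We have $a\geq2\pi/3$ from $B$ to $P$, and $r<r_2$ strictly between $A$ and $P$. Let $I(E)$ be the integral of $r^2d\theta$ from $A$ to $M$. By symmetry, it is also the integral from $M$ to $B$.

\begin{lemma}\label{int}
The functions $K$ and $I$ have the following properties.
\begin{itemize}
\item[i)] $K(E)/E$ is increasing, and $K(E)>0.72\,E$.
\item[ii)] $K(E)<\arcsin E$.
\item[iii)] $I(E)/E$ is increasing, and $I(E)<\pi/30$ for $E\le1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it i)} On the arc that defines $K$ we have $r^2d\theta=E\,r\,dr/\sqrt{h^2-E^2}$. Put $\sigma=r^2$ and $H=h^2=\sigma e^{1-\sigma}$, and define $m(H)=\sqrt{1-H}\;d\sigma/dH$. The substitution $H=E^2+(1-E^2)\sin^2t$ gives
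$$\frac{K(E)}{E}=\frac12\int_{E^2}^1\frac{m(H)\,dH}{\sqrt{(H-E^2)(1-H)}}=\int_0^{\pi/2}m\left(\sin^2t+E^2\cos^2t\right)dt .$$
In terms of $u=1-\sigma$,
$$m^2=e^{-u}\,\frac{e^{-u}-1+u}{u^2}=e^{-u}\int_0^1(1-\xi)e^{-u\xi}\,d\xi ,$$
which decreases with $u$. Hence $m$ increases with $H$, and $K(E)/E$ increases with $E$. Its limit as $E\to0$ is
$$\int_0^1\frac{r\,dr}{h(r)}=\int_0^1e^{(r^2-1)/2}\,dr>e^{-1/2}\left(1+\frac16+\frac1{40}\right)>0.72 .$$

{\it ii)} By \eqref{w}, we must show that $w(E)<\pi/2$. Parametrize the solution by arc length, starting at $M$, and put $y=\spn{X,X(0)}$ and $v=1-r^2$. From $X''=\tau T-X$ and \eqref{sys} we obtain
$$y''-\tau y'=-y,\qquad v''-\tau v'=-2v .$$
(These are the usual eigenfunctions of the drift Laplacian of a shrinker \cite{CM}.) The function $G=e^{-r^2/2}(y'v-yv')$ vanishes at $s=0$, and $G'=e^{-r^2/2}yv$. Thus $G>0$ at the first zero $s_1>0$ of $yv$. If $y(s_1)=0$, then $y'(s_1)\le0$ and $v(s_1)\geq0$, so $G(s_1)\le0$, a contradiction. Therefore $y$ stays positive up to and including the first zero of $v$, which means that $w(E)<\pi/2$.

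{\it iii)} By \eqref{pol},
$$I(E)=\int_{\pi/3}^{\pi/2}\frac{r^2}{1-r^2}\,da ,$$
where $r=r(a,E)\le1$ solves $h(r)=E/\sin a$. For $0<\lambda<1$ we have $h(\lambda r)\geq\lambda h(r)$. Hence $r(a,\lambda E)\le\lambda r(a,E)$ and $I(\lambda E)\le\lambda^2I(E)$, so $I(E)/E$ is increasing. If $E\le1/2$, then $h(r)^2\le1/3<e^{5/6}/6=h(1/\sqrt6)^2$ on the interval of integration. So $r^2<1/6$, and the integrand is less than $1/5$.
\end{proof}

\begin{lemma}\label{disk}
Consider a solution of \eqref{pol} with energy $E$.
\begin{itemize}
\item[i)] If $E\le\sqrt3/2$, then $2w(E)>7\pi/10$.
\item[ii)] If it starts at a point with $r<1$ and $a=\alpha\geq\pi/2$, then it reaches the unit circle after sweeping an angle less than $\pi-\alpha$.
\item[iii)] If $E\le1/2$ and it starts at a point with $r<1$ and $a=\alpha\geq\pi/3$, then it reaches the unit circle after sweeping an angle less than $\pi-\alpha+\pi/30$.
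\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{w} and Lemma \ref{int}, $2w(E)>\pi-2\arcsin E+1.44E$. The right hand side is concave in $E$. Its values at $0$ and $\sqrt3/2$ are $\pi$ and $\pi/3+0.72\sqrt3>2.29$, and both exceed $7\pi/10$. This proves {\it i)}.

By \eqref{sweep}, the angle in {\it ii)} and {\it iii)} equals $\pi-\alpha-\arcsin E+\int r^2d\theta$. The integral is at most $K(E)$ in the first case, and at most $I(E)+K(E)$ in the second. Both claims now follow from Lemma \ref{int}.
\end{proof}

The following comparison shows that a solution of small energy cannot stay below the arc from $A$ to $P$.

\begin{lemma}\label{comp}
Let $r=\gamma(\theta)$ be a solution with energy $0<E\le\sqrt3/2$. Suppose that it passes through $A$ at $\theta_A$, and let $\theta_P$ be its next passage through $P$.
\begin{itemize}
\item[i)] $\theta_P-\theta_A>2\pi/3$.
\item[ii)] Let $r=\rho(\theta)$ be a solution with energy $F<E$, $F\le1/2$, such that $\rho<1$ and $a\geq\pi/3$ at $\theta_A$. Then $\rho>\gamma$ at some point of $(\theta_A,\theta_P)$.
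\end{itemize}
\end{lemma}

\begin{proof}
Put $R=r_2(E)$. For $0<F\le E$, let $\Psi(F)$ be the angle swept by a solution of energy $F$ from its own point $A$ until it next reaches the radius $R$. Then $\Psi(E)=\theta_P-\theta_A$. By \eqref{sweep},
$$\Psi(F)=\frac{2\pi}{3}-\arcsin F+L(F),\qquad L=I+K+S,\qquad S(F)=\int_1^R\frac{F\,dr}{r\sqrt{h^2-F^2}} .$$
The quotient $S(F)/F$ is nondecreasing. Together with Lemma \ref{int}, this shows that $L(F)/F$ is increasing.

{\it Claim.} $L(E)\geq 2K(E)$. In fact, for $2\pi/3<a<\pi-\arcsin E$, let $\sigma_1<1<\sigma_2$ be the two values of $r^2$ on the orbit of $\gamma$ that correspond to $a$. The difference $K(E)-I(E)$ is the integral of $r^2d\theta$ from $B$ to the unit circle, and $S(E)$ is the integral of $d\theta$ from the unit circle to $P$. By \eqref{pol},
$$K(E)-I(E)=\int_{2\pi/3}^{\pi-\arcsin E}\frac{\sigma_1}{1-\sigma_1}\,da,\qquad S(E)=\int_{2\pi/3}^{\pi-\arcsin E}\frac{da}{\sigma_2-1}.$$
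For $t\geq0$ we have $\log h(e^{-t})-\log h(e^t)=\sinh 2t-2t\geq0$. This implies $\sigma_1\sigma_2\le1$, so the first integrand does not exceed the second. The Claim follows.

Thus $L(E)>1.44E$, by Lemma \ref{int}. Since $\arcsin$ is convex, whenever $0\le F<E\le\sqrt3/2$ and $F\le1/2$ we have
\begin{equation}\label{slope}
\frac{\arcsin E-\arcsin F}{E-F}\le\frac{\pi/3-\pi/6}{\sqrt3/2-1/2}=\frac{\pi}{3(\sqrt3-1)}<1.44 .
\end{equation}
Taking $F=0$ we get $L(E)>\arcsin E$, which proves {\it i)}. For $F$ as in {\it ii)}, we have $L(E)-L(F)\geq(E-F)L(E)/E>1.44(E-F)$, and \eqref{slope} gives $\Psi(F)<\Psi(E)$. At $\theta_A$, the solution $\rho$ lies on the arc of its orbit that goes from $A$ to the unit circle. Hence it reaches the radius $R$ at some $\theta$ with $\theta_A<\theta\le\theta_A+\Psi(F)<\theta_P$, and there $\gamma<R$.
\end{proof}

We now return to the regions. The next lemma allows us to replace the last two outer edges by a single solution.

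\begin{lemma}\label{ext}
Let $f$ be a bounded region that does not contain the origin. Let $Y$ and $Y''$ be its last two outer edges, in this order, and assume that $E(Y'')\geq E(Y)$. Let $\gamma$ be the solution that extends $Y$. Suppose that $Y$ passes through $B$ at $\theta_B$, and let $\theta_P\geq\theta_B$ be the next passage of $\gamma$ through $P$. Then $\theta_P\le\theta_R$ and $\rho_+\le\gamma$ on $[\theta_B,\theta_P]$.
\end{lemma}

\begin{proof}
Let $\theta_Q\geq\theta_B$ be the polar angle of the junction between $Y$ and $Y''$. There is nothing to prove if $\theta_Q\geq\theta_P$, so we assume that $\theta_Q<\theta_P$. The angle $a_\gamma$ of $\gamma$ is at least $2\pi/3$ on $[\theta_Q,\theta_P]$. At $\theta_Q$ we have $a_+=a_\gamma-\pi/3$, so $\rho_+<\gamma$ immediately after $\theta_Q$.

We claim that $Y''$ does not meet $\gamma$ in $(\theta_Q,\theta_P]$. At a first meeting point we would have $a_+\geq a_\gamma\geq2\pi/3$, while $E(Y'')\geq E(Y)$ would give $\sin a_+\geq\sin a_\gamma$. Then $a_+=a_\gamma$, and the two solutions would coincide, which is a contradiction.

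Therefore $(a_\gamma-a_+)'=\rho_+^2-\gamma^2<0$ at all points of $Y''$ with $\theta\in(\theta_Q,\theta_P]$. At these points $a_+>a_\gamma-\pi/3\geq\pi/3$. By \eqref{end}, none of them is the end of $Y''$, and hence $\theta_R>\theta_P$.
\end{proof}

Let $Y',Y,Y''$ be consecutive edges of a bounded region $f$, and let $g',g,g''$ be the regions on their other sides. We say that $Y$ is a {\it ridge} of $f$ if
$$\phi(f)>\phi(g)\geq\max\{\phi(g'),\phi(g'')\}.$$
Equivalently, the three edges are outer and $E(Y)\le\min\{E(Y'),E(Y'')\}$. For instance, an edge with a half-line at each endpoint is a ridge. The following proposition is the main step in the proof of Theorem \ref{t2}.

\begin{proposition}\label{key}
A bounded region with five edges that does not contain the origin has no ridge.
\end{proposition}

\begin{proof}
Assume by contradiction that such a region $f$ has a ridge $Y$. Let $Y',Y,Y''$ be ordered by increasing $\theta$, and let $\gamma$ be the solution that extends $Y$. If $a$ is the angle at the end of $Y$, then $E(Y'')\geq E(Y)$ reads $\sin(a-\pi/3)\geq\sin a$, that is, $a\geq2\pi/3$. In the same way, $a\le\pi/3$ at the beginning of $Y$. Hence $E(Y)\le\sqrt3/2$, and $Y$ contains an arc that passes through $A$, $M$ and $B$ at angles $\theta_A<\theta_M<\theta_B$. Note that $\theta_A>\theta_L$. A reflection exchanges $A$ with $B$, and $Y'$ with $Y''$.

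By Proposition \ref{shape}, $f$ has three or four outer edges. If it has four, we reflect it, if necessary, so that $Y''$ is the last one. If it has three, let $W$ be the junction between the two remaining edges. When $W$ is not the origin, we reflect $f$, if necessary, so that the polar angle of $W$ satisfies $\theta_W\le\theta_M$. In every case $Y''$ is the last outer edge. Let $\theta_P$ be the first passage of $\gamma$ through $P$ after $\theta_A$. Lemma \ref{ext} gives
\begin{equation}\label{under}
\theta_P\le\theta_R,\qquad \rho_-\le\rho_+\le\gamma\quad\text{on }[\theta_A,\theta_P].
\end{equation}

Suppose first that $\rho_-\equiv0$. By \eqref{under} and Lemma \ref{comp} {\it i)}, we have $\theta_R-\theta_A>2\pi/3$. Hence $\theta_R-\theta_L=\pi$, there are four outer edges, and $Y$ is the third. The function $a_+$ starts at $2\pi/3$, it makes two jumps of $-\pi/3$ in $(\theta_L,\theta_A]$, and its derivative is less than $1$. Thus $\pi/3=a_+(\theta_A)<\theta_A-\theta_L$. We obtain $\theta_R-\theta_L>\pi$, a contradiction.

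From now on $\rho_->0$. Let $Z$ be the edge of $f$, other than $Y$, that is adjacent to $Y''$. If there are four outer edges, then $Z$ is the only inner edge. If there are three, then $Z$ joins $W$ to the end of $Y''$, and it is not radial because $\theta_W\le\theta_M<\theta_R$. In both cases $Z$ is an inner edge, it contains the graph of $\rho_-$ over $[\theta_M,\theta_R]$, and it meets $Y''$ at $\theta_R$.

{\it Claim.} $E(Z)<E(Y)$ and $E(Z)<1/2$. In fact, three junctions of $f$ have polar angle at most $\theta_M$: the initial points of $Y'$ and $Y$, and either $W$ or the initial point of the first outer edge. By Lemma \ref{mono}, $a_-(\theta_M)>\pi/2$. Since $\rho_-(\theta_M)<\gamma(\theta_M)<1$, we get
$$E(Z)<h(\rho_-(\theta_M))<h(\gamma(\theta_M))=E(Y)\le E(Y'').$$
At $\theta_R$ we have $a_-=\pi-b$ and $a_+=\pi/3-b$ for some $b\in(0,\pi/3)$. The inequality $E(Z)<E(Y'')$ reads $\sin b<\sin(\pi/3-b)$. So $b<\pi/6$ and $E(Z)\le\sin b<1/2$. This proves the Claim.

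{\it Case 1: there are four outer edges, or there are three and $\theta_W\le\theta_A$.} The same three junctions have polar angle at most $\theta_A$, and $Z$ contains the graph of $\rho_-$ over $[\theta_A,\theta_R]$. By Lemma \ref{mono}, $a_-(\theta_A)>\pi/3$. Moreover, $\rho_-(\theta_A)<\gamma(\theta_A)\le1$. By the Claim, Lemma \ref{comp} {\it ii)} applies to $Z$. It gives $\rho_->\gamma$ at some point of $(\theta_A,\theta_P)$, which contradicts \eqref{under}.

{\it Case 2: there are three outer edges and $\theta_A<\theta_W\le\theta_M$.} Now $Y'$ is the first outer edge, so Lemma \ref{ext} also applies to the reflection of $f$. Put $w=w(E(Y))$. We conclude that $[\theta_M-w,\theta_M+w]\subset[\theta_L,\theta_R]$ and that
$$\rho_-<\gamma<1\quad\text{on }(\theta_M-w,\theta_M+w).$$
Since $\theta_W>\theta_L$, the junction $W$ joins $Z$ to another inner edge $Z'$. Let $\alpha>\pi/3$ be the angle of $Z$ at $W$, so that $Z'$ ends with the angle $\alpha-\pi/3$. The edge $Z$ stays in the open unit disk from $\theta_W$ until $\theta_M+w$. By the Claim and Lemma \ref{disk} {\it iii)},
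\begin{equation}\label{right}
\theta_M+w-\theta_W<\pi-\alpha+\frac{\pi}{30}.
\end{equation}
The left hand side is at least $w>7\pi/20$, so $\alpha<5\pi/6$. After a reflection, $Z'$ therefore starts at $W$ with the angle $\pi-(\alpha-\pi/3)>\pi/2$, and Lemma \ref{disk} {\it ii)} gives
\begin{equation}\label{left}
\theta_W-(\theta_M-w)<\alpha-\frac{\pi}{3}.
\end{equation}
Adding \eqref{right} and \eqref{left}, we obtain $2w<7\pi/10$. This contradicts Lemma \ref{disk} {\it i)}.
\end{proof}

It remains to show that six half-lines would produce such a ridge. Suppose that $\cS$ has a bounded region, and let $D=D(0)$. By Theorem \ref{t1}, $D$ is a closed disk, star-shaped with respect to the origin, which is an interior point. An edge contained in $\partial D$ will be called {\it exterior}. An edge that lies in the interior of $D$, except for its two endpoints, will be called a {\it chord}.

The two other edges at an endpoint of a chord are exterior. In particular, distinct chords are disjoint. A chord $Y$ divides $D$ into two closed disks. We call such a disk $\Delta$ a {\it branch} if the origin does not belong to $\Delta\setminus Y$. Thus a chord bounds two branches if it passes through the origin, and one branch otherwise.

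\begin{lemma}\label{branch}
Let $\Delta$ be a branch bounded by the chord $Y$. Let $g\subset\Delta$ and $f\not\subset\Delta$ be the regions adjacent to $Y$.
\begin{itemize}
\item[i)] Every other region in $\Delta$ has smaller potential than $g$. If $0\notin Y$, then $\phi(f)>\phi(g)$.
\item[ii)] At most two half-lines start at points of $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it i)} Given a region in $\Delta$, join the origin to one of its points by a segment which, apart from the origin, avoids the junctions and the radial edges. The segment lies in $D$. By \eqref{pot}, the potential decreases strictly each time the segment crosses an edge. If $0\notin Y$, the segment enters $\Delta$ by crossing $Y$ from $f$ to $g$. If $0\in Y$, then $Y$ is radial and the segment begins in $g$. This proves {\it i)}.

{\it ii)} We argue by induction on the number of regions in $\Delta$. The edges of $g$ adjacent to $Y$ are exterior, and no half-line starts at an endpoint of $Y$. If $g$ has at most three edges, then $\Delta=\overline g$ carries at most one half-line.

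If $g$ has four edges, the edge opposite to $Y$ has both endpoints on $\partial D$. If it is exterior, then $\Delta=\overline g$ carries at most two half-lines. Otherwise it is a chord, and all the half-lines of $\Delta$ start on the smaller branch that it bounds.

Suppose that $g$ has five edges. Then its edges other than $Y$ are, in order, an exterior edge, two edges $Y_1$ and $Y_2$, and an exterior edge. By {\it i)}, the regions across $Y_1$ and $Y_2$ have potentials in $[0,\phi(g))$. Of these two edges, one for which this potential is largest is a ridge of $g$. Since $0\notin g$, this contradicts Proposition \ref{key}.
\end{proof}

\vspace{.1in}

We can now count the half-lines.

\vspace{.1in}

\noindent{\bf Proof of Theorem \ref{t2}.}
Let $\ell$ be the number of half-lines. A junction surrounded by unbounded regions has three radial edges, so it is the origin. Hence, if there is no bounded region, then $\cS$ is the standard triod and $\ell=3$. Otherwise every half-line starts on $\partial D$. If some chord passes through the origin, then $\ell\le4$ by Lemma \ref{branch}. We assume from now on that no chord does.

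Any two branches are then nested or disjoint. Remove the maximal branches from $D$, keeping the chords that bound them, and let $D_0$ be the closed disk that remains. We call a junction on $\partial D_0$ {\it concave} if one of its edges enters the interior of $D_0$, and {\it convex} otherwise. Let $q$ be the number of concave junctions and $\ell_0$ the number of convex ones. Each removed branch carries at most two half-lines, and it leaves two convex junctions, namely the endpoints of its chord. Every other half-line starts at a convex junction different from these. Therefore
$$\ell\le\ell_0 .$$
If $D_0$ consists of a single region, then $\ell_0\le5$ by \eqref{area}. So we assume that it has at least two regions; then $q\geq1$, since $\cS$ is connected.

Call an edge of $D_0$ {\it interior} if it is not contained in $\partial D_0$. No interior edge has both endpoints on $\partial D_0$, for it would be a chord and its branch would have been removed. The concave junctions divide $\partial D_0$ into $q$ arcs, and each arc lies on the boundary of one region. No region contains two of these arcs. In fact, its boundary would also contain two chains of interior edges, each with at least two edges, and so it would have at least six edges. Thus exactly $q$ regions of $D_0$ meet $\partial D_0$. We call them {\it boundary regions}.

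Let $n_f$ be the number of edges of $f$, and let $p$ be the number of junctions in the interior of $D_0$. By Euler's formula, $D_0$ has $1+(p+q)/2$ regions. Moreover, $\sum n_f=3p+2q+\ell_0$. Hence $\sum(6-n_f)=6+q-\ell_0$, that is,
\begin{equation}\label{euler}
\ell_0+\sum_{\text{boundary regions}}(5-n_f)+\sum_{\text{other regions}}(6-n_f)=6 .
\end{equation}
Assume by contradiction that $\ell_0\geq6$. Since $n_f\le5$, equation \eqref{euler} shows that every region of $D_0$ is a boundary region with five edges.

A cycle of interior edges would enclose a region that does not meet $\partial D_0$. So the interior edges form a forest, whose leaves are the concave junctions and whose other vertices have degree three. No component is a single edge. Hence there are two different pairs of interior edges such that the edges of each pair join one junction to two leaves. Each pair is the chain of interior edges of a boundary region, and the two regions so obtained are distinct. At least one of them, say $f$, does not contain the origin.

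The other three edges $Y',Y,Y''$ of $f$ are consecutive edges of $\partial D_0$. Each of $Y'$ and $Y''$ has a concave endpoint, so it is not the chord of a removed branch. Thus both are exterior. The edge $Y$ is either exterior or the chord of a removed branch. In both cases, by Theorem \ref{t1} and Lemma \ref{branch} {\it i)}, the potential across $Y$ lies in $[0,\phi(f))$. Therefore $Y$ is a ridge of $f$, which contradicts Proposition \ref{key}. We conclude that $\ell\le\ell_0\le5$. \hfill$\square$

\section{Visualizing some Networks with Five and Six Half-lines}\label{vis}

We first recall how the five-ray star of \cite{CG} is obtained. By \eqref{sweep}, the arc from $A$ to $B$ of a solution with energy $E$ sweeps the angle $\pi/3+2I(E)$. This angle is continuous in $E$, and it tends to $\pi/3$ as $E\to0$. At $E=\sqrt3/2$ we have $I=K$, so it exceeds $7\pi/10$ by Lemma \ref{disk} {\it i)}. Hence it equals $2\pi/5$ for some $E$. Five rotated copies of this arc form a closed polar graph, with $a=2\pi/3$ before each corner and $a=\pi/3$ after it. Adding a radial half-line at each corner, we obtain a regular shrinker with five half-lines. It is sketched in Figure \ref{fig} a).

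\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\foreach \t in {90,162,234,306,378}{
\draw (\t:0.6) to[bend right=6] ({\t+72}:0.6);
\draw (\t:0.6)--(\t:1.6);}
\fill (0,0) circle (0.03);
\node at (0,-1.9) {a)};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw[very thick] (0,-0.35)--(0,0.35);
\foreach \s in {1,-1}{
\draw (0,0.35)--({0.6*\s},0.55)--({0.95*\s},0)--({0.6*\s},-0.55)--(0,-0.35);
\draw ({0.6*\s},0.55)--({1.2*\s},1.1);
\draw ({0.6*\s},-0.55)--({1.2*\s},-1.1);
\draw ({0.95*\s},0)--({1.65*\s},0);}
\node at (0,-1.9) {b)};
\end{scope}
\begin{scope}[xshift=8.4cm]
\foreach \t in {90,210,330}{
\draw (0,0)--(\t:0.6)--({\t+35}:0.95)--({\t+85}:0.95)--({\t+120}:0.6);
\draw[very thick] ({\t+35}:0.95)--({\t+85}:0.95);
\draw ({\t+35}:0.95)--({\t+35}:1.6);
\draw ({\t+85}:0.95)--({\t+85}:1.6);}
\node at (0,-1.9) {c)};
\end{scope}
\end{tikzpicture}
\caption{a) The five-ray star. b), c) Diagrams of networks with six half-lines, which are not realized by shrinkers.}
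\label{fig}
\end{figure}

The other two diagrams are compatible with \eqref{area}, and they illustrate the two ways in which Proposition \ref{key} is used. In Figure \ref{fig} b), the thick edge is a chord. It bounds a branch with three half-lines, which Lemma \ref{branch} excludes; this case is also covered by \cite{CL}. In Figure \ref{fig} c), there is no chord, and \eqref{euler} holds with $\ell_0=6$. Each thick edge is a ridge of a pentagon, and at most one of the three pentagons can contain the origin.

\end{document}
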